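\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}\def\F{\mathbb{F}}\def\K{\mathbb{K}}\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}\def\PP{\mathbb{P}}\def\Gm{\mathbb{G}_{\mathrm m}}
\def\ovQ{\overline{\Q}}\def\Kab{\K^{\mathrm{ab}}}\def\m{\mathrm{m}}
\def\p{\mathfrak{p}}\def\fP{\mathfrak{P}}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cG{\mathcal G}\def\cI{\mathcal I}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\cT{\mathcal T}\def\cU{\mathcal U}

\begin{document}

\title[Roots of unity and abelian points in orbits]{On roots of unity and abelian points in orbits of rational maps}
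\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R18, 11G50, 37P55}

\begin{abstract}
We study cyclotomic and abelian points in orbits of rational self-maps of varieties of any dimension over a number field $\K$. Suppose that a map has large topological degree and is not uniformised by a linear map. We prove that almost all iterated preimages of any point have large degree over $\Kab$, and that the proportion of cyclotomic points among the $n$th preimages of a torsion point tends to zero, uniformly in that point. We also characterise the dominant rational maps for which a Zariski dense set of cyclotomic points of bounded house has orbits of bounded height.
\end{abstract}

\maketitle

\section{Introduction and statements}

\subsection{Motivation}
Let $\K$ be a number field, with cyclotomic closure $\K^c$ and maximal abelian extension $\Kab$. Dvornicich and Zannier~\cite{DZ} determined the polynomials with infinitely many preperiodic points in $\K^c$. Ostafe~\cite{Os} used their method to study the points of $\K^c$ whose orbit reaches a root of unity, for rational functions with a superattracting fixed point at infinity. She asked what happens when roots of unity are replaced by numbers of bounded house; see Chen~\cite{Ch} and Ferraguti, Ostafe and Zannier~\cite{FOZ}. Over $\Kab$, the corresponding question for a single backward orbit is the conjecture of Andrews and Petsche~\cite{AP}. It was recently proved by Ferraguti and Pagano~\cite{FP} and by Ji, Song and Xie~\cite{JSX}. In higher dimension, Ji, Xie and Zhang~\cite{JXZ} extended~\cite{DZ} to endomorphisms of affine varieties having a dense, almost invariant set of integral cyclotomic points of bounded house.

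The method of~\cite{DZ,Os,JXZ} needs integrality along the orbit, and that of~\cite{FP} needs a canonical height and a classification of invariant curves. A general rational map in dimension at least two offers none of these. Even boundedness of heights can fail, see~\cite{MS}. In this paper we treat such maps, in both directions of the orbit.

\subsection{Notation, conventions and definitions}
Throughout the paper:
\begin{itemize}
\item[] $D=[\K:\Q]$, and $h$ is the absolute logarithmic Weil height;
\item[] $X\subseteq\PP^N$ is a smooth, geometrically irreducible projective variety over $\K$ of dimension $d\ge1$, not contained in $X_0=0$;
\item[] $H$ is the hyperplane class, and $y_i=X_i/X_0\in\K(X)$;
\item[] $f:X\dashrightarrow X$ is a dominant rational map over $\K$, with iterates $f^n$;
\item[] $\lambda=[\K(X):f^*\K(X)]$ is its topological degree;
\item[] $\cI_A$ is the set of points of $X$ having homogeneous coordinates which are algebraic integers of $\K^c$ of house at most $A$.
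\end{itemize}
Thus $\cI_1$ contains all points of $X$ whose coordinates are roots of unity.

Fix a dense open set $V\subseteq X$, defined over $\K$, on which $f$ is regular and \'etale, for instance the largest one. The set of $n$th preimages of a point $\alpha$ is
$$
\cT_n(\alpha)=\{x\mid x,f(x),\ldots,f^{n-1}(x)\in V,\ f^n(x)=\alpha\}.
$$
A point has at most $\lambda$ preimages in $V$, so $\#\cT_n(\alpha)\le\lambda^n$.

Let $\pi_1,\pi_2$ be the projections to $X$ of a resolution of the graph of $f$, so that $f\circ\pi_1=\pi_2$. Put $\delta(f)=\pi_1^*H\cdot(\pi_2^*H)^{d-1}$. As usual, $f$ has \emph{large topological degree} if $\lim\delta(f^n)^{1/n}<\lambda$. This holds for all rational functions of degree at least two and for all polarised endomorphisms. It also allows indeterminacy points and contracted divisors.

\begin{definition}[Affine type]\label{def:aff}
We say that $f$ is of affine type if there are
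\begin{itemize}
\item a complex projective variety $X'$, a generically finite dominant map $X'\dashrightarrow X$, and a lift $f':X'\dashrightarrow X'$ of an iterate of $f$;
\item a meromorphic map $\Phi:\C^d\dashrightarrow X'$ of generic rank $d$ and a matrix $\Lambda\in\mathrm{GL}_d(\C)$ with $f'\circ\Phi=\Phi\circ\Lambda$,
\end{itemize}
with the following property. Whenever $\Phi$ is a local biholomorphism at $u$ and $u'$ and $\Phi(u)=\Phi(u')$, there is an affine automorphism $\gamma$ of $\C^d$ with $\gamma(u)=u'$ and $\Phi\circ\gamma=\Phi$.
\end{definition}

For $X=\PP^1$ and $\lambda\ge2$ these are the power, Chebyshev and Latt\`es maps, up to sign and conjugacy~\cite{Ri}. Compare also~\cite{DS}.

\begin{definition}[Monomial type]
We say that $f$ is of monomial type if $f^l\circ\pi=\pi\circ M$ for some $l\ge1$, some dominant rational map $\pi:\Gm^r\dashrightarrow X$ over $\ovQ$ and some isogeny $M$ of $\Gm^r$.
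\end{definition}

This is the definition of~\cite{JXZ}, except that $\pi$ need not be a morphism.

\subsection{Main results}
Our first result concerns backward orbits.

\begin{theorem}\label{thm:back}
Assume that $f$ has large topological degree and is not of affine type. Then the following hold as $n\to\infty$.
\begin{itemize}
\item[(i)] For every $\alpha\in X(\ovQ)$ and every $e\ge1$,
$$
\#\{x\in\cT_n(\alpha)\mid[\Kab(x):\Kab]\le e\}=o(\lambda^n).
$$
\item[(ii)] For every $A\ge1$, uniformly for $\alpha\in\cI_A$,
$$
\#\left(\cT_n(\alpha)\cap X(\K^c)\right)=o(\lambda^n).
$$
\end{itemize}
\end{theorem}

Nothing is assumed about heights, postcritical sets or ramification. For comparison, $\#\cT_n(\alpha)\ge\lambda^n/2$ for all $n$ as soon as $\alpha$ lies outside a proper closed subset of $X$; see Section~\ref{sec:size}. We obtain the following version of the Andrews--Petsche conjecture for rational maps in any dimension.

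\begin{corollary}
Let $f$ have large topological degree, and let $\alpha\in X(\K)$ satisfy $\#\cT_n(\alpha)\gg\lambda^n$. If the Galois group over $\K$ of the field generated by $\bigcup_n\cT_n(\alpha)$ has an open abelian subgroup, then $f$ is of affine type.
\end{corollary}

For forward orbits we need no condition on $f$. Let $\cB_k(A,B)$ be the set of $x\in\cI_A$ for which the successive images $x,f(x),\ldots,f^k(x)$ are defined and have height at most $B$.

\begin{theorem}\label{thm:forw}
Let $f$ be any dominant rational self-map of $X$. If $f$ is not of monomial type, then for all $A,B$ there is $k$ such that $\cB_k(A,B)$ is not Zariski dense. Conversely, if $f$ is of monomial type then, after a finite extension of $\K$, there are $A,B$ such that $\cB_k(A,B)$ is Zariski dense for all $k$.
\end{theorem}

In~\cite[Theorem~1.2]{JXZ} the map is regular, and integrality and bounded house are required along the orbit. Here they are required only at the initial point. If $f$ is birational, Theorem~\ref{thm:forw} applied to $f^{-1}$ concerns the orbits which reach a torsion point, as in~\cite{Os}.

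As in~\cite{AD,AZ,FP}, the proof of Theorem~\ref{thm:back} starts from the Frobenius congruence in abelian extensions. We deduce from it that $f$ permutes a bounded number of lifts of the Frobenius map at each large prime of degree one. These lifts give flat connections in characteristic $p$. Their degrees are bounded independently of $p$, so they pass to characteristic zero, where they uniformise $f$. The proof of Theorem~\ref{thm:forw} rests on an analogue of Loxton's theorem for rational functions of bounded Mahler measure.

\section{Preliminaries}

\subsection{Hilbert's Irreducibility Theorem over $\K^c$}
We use~\cite[Theorem~1]{DZ} in the following form.

\begin{lemma}\label{lem:HIT}
Let $Y$ be an irreducible variety over $\K^c$ and let $\pi:Y\to\Gm^r$ be dominant and generically finite. Assume that the points of $Y(\K^c)$ lying above torsion points are Zariski dense. Then there is a birational map $\rho:\Gm^r\dashrightarrow Y$ over $\K^c$ such that $\pi\circ\rho$ is an isogeny.
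\end{lemma}

We also use the torsion points theorem~\cite[Theorem~4.2.2]{BG}: the Zariski closure of a set of torsion points of $\Gm^r$ is a finite union of torsion cosets.

\subsection{Representations via linear combinations of roots of unity}
By Loxton's theorem, in the form of~\cite[Theorem~L]{DZ}, every algebraic integer of $\K^c$ of house at most $A$ is a linear combination of boundedly many roots of unity, with coefficients in a fixed finite subset of $\K$. Applying this to each coordinate gives the next statement.

\begin{lemma}\label{lem:lox}
For every $A$ there are finitely many rational maps $\psi:\Gm^s\dashrightarrow\PP^N$ over $\K$ such that each point of $\cI_A$ is the value of one of them at a torsion point.
\end{lemma}

\subsection{The size of elements in orbits}\label{sec:size}
In Sections~\ref{sec:size}--\ref{sec:conn} we assume that $f$ has large topological degree and that
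\begin{equation}\label{eq:large}
2d\,\delta(f)<\lambda .
\end{equation}
The inequality holds once $f$ is replaced by a suitable iterate.

Siu's inequality~\cite[Theorem~2.2.15]{La} says that, for nef divisors $E,E'$ on a projective variety of dimension $d$, the divisor $E-E'$ is big if $E^d>d\,E^{d-1}\cdot E'$. So $\pi_2^*H-2\pi_1^*H$ is big, and its height is bounded below outside a proper closed set. We may therefore fix a reduced divisor $Z$ on $X$, defined over $\K$, and a constant $c_0$ such that
\begin{equation}\label{eq:height}
2h(x)\le h(f(x))+c_0,\qquad x\in (V\setminus Z)(\ovQ).
\end{equation}
Enlarging $Z$, we also arrange that $V\cap f^{-1}(X\setminus Z)\to X\setminus Z$ is finite \'etale of degree $\lambda$.

We spread out $X,V,Z,\pi_1,\pi_2$ over a ring $\cO_\K[1/c_1]$. For a suitable integer $c_1$, the fibres are smooth and geometrically irreducible, and the degrees, the intersection numbers and the \'etaleness properties above are preserved. The sets $\cT_n$ are then defined on every geometric fibre.

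For a finite family $u=(u_i)$ of rational functions, let $E_u$ be the least effective divisor with $\operatorname{div}u_i\ge-E_u$ for all nonzero $u_i$. We put $\deg u=\deg E_u$.

\begin{lemma}\label{lem:deg}
On every geometric fibre the following hold.
\begin{itemize}
\item[(a)] For every point $\alpha$ and every effective divisor $E$, we have $\#(\cT_n(\alpha)\cap E)\le(\lambda/2)^n\deg E$.
\item[(b)] For every finite family $u$ of rational functions, $\deg(u\circ f)\ge2\deg u$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $f_*E=\pi_{2*}\pi_1^*E$. A prime divisor of degree $e$ lies on a hypersurface of degree $e$ which does not contain $X$, namely a suitable cone. Hence $(\deg E)H-E$ is linearly equivalent to an effective divisor. Since $\pi_2^*H$ is nef,
\begin{equation}\label{eq:push}
\deg f_*E=\pi_1^*E\cdot(\pi_2^*H)^{d-1}\le\delta(f)\deg E\le(\lambda/2)\deg E .
\end{equation}
As $f$ is \'etale on $V$, the multiplicity of $f_*E$ at a point is at least the sum of the multiplicities of $E$ at its preimages in $V$. So $\#(\cT_n(\alpha)\cap E)$ is at most the multiplicity of $(f_*)^nE$ at $\alpha$, and hence at most its degree. This proves (a).

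The poles of $\pi_2^*u_i=\pi_1^*(u_i\circ f)$ are bounded by $\pi_1^*E_{u\circ f}$. Thus $\pi_2^*E_u\le\pi_1^*E_{u\circ f}$ along every prime divisor not contracted by $\pi_2$. Applying $\pi_{2*}$ gives $\lambda E_u\le f_*E_{u\circ f}$, and (b) follows from~\eqref{eq:push}.
\end{proof}

Points outside $Z$ have exactly $\lambda$ preimages in $V$. By (a), the ratio $\#\cT_n(\alpha)/\lambda^n$ therefore drops by at most $2^{-n}\deg Z$ from level $n$ to level $n+1$. If $2^{2-n_0}\deg Z\le1$, it stays at least $1/2$ whenever $\#\cT_{n_0}(\alpha)=\lambda^{n_0}$. This justifies the remark after Theorem~\ref{thm:back}.

Now let $\alpha$ be a point of $X$ over an algebraically closed extension of $\K$. Fix a valuation ring of that field containing $\cO_\K[1/c_1]$, and denote reduction by a bar. Given $n_0$, we call $x\in\cT_n(\alpha)$, with $n\ge n_0$, \emph{good} if none of $x,f(x),\ldots,f^{n-n_0}(x)$ reduces into $Z$.

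\begin{lemma}\label{lem:good}
Assume that reduction maps $\cT_n(\alpha)$ injectively into $\cT_n(\bar\alpha)$ for all $n\le n_0$. Then for every $n\ge n_0$ it maps the good points of $\cT_n(\alpha)$ injectively into $\cT_n(\bar\alpha)$, and at most $2^{1-n_0}\lambda^n\deg Z$ points of $\cT_n(\alpha)$ are not good.
\end{lemma}

\begin{proof}
Call a point a candidate if it has level $n_0$, or if it has a larger level and its image under $f$ is good. Since $f$ is finite \'etale above the complement of $Z$, induction shows that the candidates of level $m$ reduce injectively into $\cT_m(\bar\alpha)$. By Lemma~\ref{lem:deg}(a), at most $(\lambda/2)^m\deg Z$ of them reduce into $Z$. Every point of level $n$ which is not good lies above such a candidate, with $n_0\le m\le n$. Each candidate accounts for at most $\lambda^{n-m}$ points, and we sum over $m$.
\end{proof}

\subsection{Frobenius conjugates of elements in orbits}
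From now on $\p$ denotes a prime of $\K$ which is unramified and of degree one over a rational prime $p\nmid c_1$. Let $L/\K$ be a finite abelian extension unramified at $\p$, with Frobenius automorphism $\phi$. At \emph{every} place $w$ of $L$ above $\p$ we have
\begin{equation}\label{eq:frob}
|\phi(z)|_w=|z|_w,\qquad\text{and}\qquad|\phi(z)-z^p|_w\le|p|_w\ \text{ if }|z|_w\le1 .
\end{equation}
The next lemma uses an auxiliary polynomial in the manner of Dobrowolski~\cite{Do}. It is essential that the degree of $F$ is bounded independently of $p$.

\begin{lemma}\label{lem:aux}
Let $B>0$ and $y\in\{y_1,\ldots,y_N\}$, and assume that $\log p>2^{d+6}D^2(2B+1)$. There are an integer $m$, a dense open set $U\subseteq X$ and a monic polynomial $F\in\K(X)[Y]$ of degree at most $2^{d+5}D$ with the following property. If $x\in U(\Kab)$, the field $\K(x)$ is unramified at $\p$, and $h(x),h(f^m(x))\le B$, then
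$$
F\left(x,\phi(y(x))\right)=0 .
$$
\end{lemma}

\begin{proof}
Let $H_1,H_2$ be the pull-backs of $H$ by the two projections of a resolution of the graph of $f^m$. By Siu's inequality we can fix $m$ such that $H_2-pH_1$ is big. Let $k$ be a large multiple of $2^{d+4}D$, and put $T=k/(2^{d+4}D)$.

Fix a basis of $\K(X)$ over $(f^m)^*\K(X)$. Multiply its elements by the monomials of degree at most $k$ in the functions $y_i\circ f^m$, and let $e_1,\ldots,e_R$ be a maximal $\K$-linearly independent family of such products. Then $R\sim\lambda^mH^dk^d/d!$ as $k\to\infty$.

Let $\cM$ be the $\cO_\K$-module generated by the $e_iy^j$ with $0\le j\le pk$. Its elements are sections of $k(H_2+pH_1)$ plus a fixed divisor. The volume of $H_2+pH_1$ is at most that of $2H_2$, so $\cM$ has rank at most $2^{d+1}R$ for large $k$.

Write $G^{[l]}$ for the $l$th derivative in $Y$ divided by $l!$. We look for
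$$
G=\sum_{i=1}^R\sum_{j=0}^ka_{ij}e_iY^j\ne0,\qquad a_{ij}\in\Z,
$$
such that, with $G^*(Y)=Y^kG(1/Y)$,
\begin{equation}\label{eq:cong}
G^{[l]}(y^p)\in\p^T\cM,\qquad y^{pk}G^{*[l]}(y^{-p})\in\p^T\cM,\qquad 0\le l<T.
\end{equation}
These $2T$ expressions always lie in $\cM$, and together they take at most $p^{2^{d+2}T^2R}$ values modulo $\p^T\cM$. By the pigeonhole principle there is a solution with
$$
\log\max|a_{ij}|\le\frac{2^{d+2}T^2}{k}\log p=\frac{T}{4D}\log p .
$$

Let $x$ be as in the statement, with $U$ small enough. Put $y'=\phi(y(x))$, and let $l$ be the multiplicity of $y'$ as a root of the nonzero polynomial $G(x,Y)$. Suppose that $l\le T/2$. We estimate $\gamma=G^{[l]}(x,y')\ne0$ at each place $w$ in terms of
$$
\mu_w=\max_i|e_i(x)|_w\cdot\max\{1,|y'|_w\}^k .
$$
Clearly $|\gamma|_w\le\mu_w$ at the finite places, and $|\gamma|_w\le R(k+1)2^k\max|a_{ij}|\,\mu_w$ at the infinite ones.

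Let $w$ lie above $\p$. If $|y(x)|_w\le1$, we expand $G^{[l]}$ around $y(x)^p$. By~\eqref{eq:frob} and~\eqref{eq:cong} this gives $|\gamma|_w\le|p|_w^{T-l}\mu_w$. If $|y(x)|_w>1$, we expand $G^{*[l]}$ around $y(x)^{-p}$ and obtain
$$
|G^{*[l]}(x,1/y')|_w\le|p|_w^{T-l}\max_i|e_i(x)|_w .
$$
Since $l$ is the exact multiplicity, $\gamma=\pm y'^{\,k-2l}G^{*[l]}(x,1/y')$. In both cases, therefore, $|\gamma|_w\le|p|_w^{T/2}\mu_w$.

The point $(e_1(x):\cdots:e_R(x))$ has height at most $kB+O(1)$, and $h(y')\le B$. The product formula now gives
$$
\frac{T}{2D}\log p\le2kB+\frac{T}{4D}\log p+k\log2+O(\log k),
$$
with an implied constant independent of $k$ and $x$. For large $k$ this contradicts the assumption on $p$.

Fix such a $k$, so that always $l>T/2$. Let $F$ be the product of the distinct monic irreducible factors of $G$ in $\K(X)[Y]$ of multiplicity larger than $T/2$. Then $\deg F\le2k/T=2^{d+5}D$. After shrinking $U$, specialisation preserves the multiplicities of the roots of $G$, and so $F(x,y')=0$.
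\end{proof}

\subsection{Lifts of Frobenius and invariant connections}\label{sec:conn}
Let $R_\p\subseteq\K(X)$ be the local ring of our model at the generic point of the fibre above $\p$. It is a discrete valuation ring with uniformiser $p$ and residue field $\kappa=\F_p(X)$. Let $S_\p$ be its strict henselisation, whose residue field is a separable closure $\kappa^s$.

A \emph{Frobenius lift} is a ring endomorphism $g$ of $S_\p$ with $g(u)\equiv u^p\pmod p$ for all $u$. By Hensel's lemma it is determined by its restriction to $R_\p$. Since $f$ is \'etale at the generic point of the fibre, $f^*$ extends to an automorphism of $S_\p$. We call a set of Frobenius lifts \emph{invariant} if it is stable under conjugation by all automorphisms of $S_\p$ which restrict to the identity or to $f^*$ on $R_\p$.

\begin{lemma}\label{lem:conn}
Assume that for infinitely many $\p$ there is a nonempty invariant set of at most $c_2$ Frobenius lifts, where $c_2$ does not depend on $\p$. Then $f$ is of affine type.
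\end{lemma}

\begin{proof}
Fix a transcendence basis $t_1,\ldots,t_d$ of $\K(X)$. For large $p$ it reduces to a separating transcendence basis of $\kappa$.

\emph{Connections in characteristic $p$.} We use the classical operator $dg/p$, see~\cite{MeSr}. For a Frobenius lift $g$ write $g(u)=u^p+p\,u^\sharp$, and put
$$
\xi(u)=\bar u^{p-1}d\bar u+d\overline{u^\sharp}\in\Omega^1_{\kappa^s}.
$$
One checks directly that $\xi$ is additive and that $\xi(uv)=\bar u^p\xi(v)+\bar v^p\xi(u)$. Hence
\begin{equation}\label{eq:xi}
\xi(u)=\sum_{i=1}^d(\partial\bar u/\partial t_i)^p\,\xi(t_i).
\end{equation}
The forms $\xi(t_i)$ are closed. Their exterior product differs by an exact form from $(t_1\cdots t_d)^{p-1}dt_1\wedge\cdots\wedge dt_d$, which is not exact. So they form a basis of $\Omega^1_{\kappa^s}$. The connection for which this basis is horizontal is flat, and it is torsion-free because the $\xi(t_i)$ are closed. By~\eqref{eq:xi} every $\xi(u)$ is horizontal, so the connection depends only on $g$.

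Our invariant set thus gives a nonempty set $\cN$ of at most $c_2$ flat torsion-free connections over $\kappa^s$. It is stable under $\mathrm{Gal}(\kappa^s/\kappa)$ and under pull-back by $f$.

\emph{A bound for the degree.} We identify a connection with the vector $\Gamma$ of its Christoffel symbols in the coordinates $t_i$. The polynomial
$$
\cC=\prod_{\Gamma\in\cN}\Big(W_0+\sum_{i,j,k}\Gamma_{ij}^kW_{ijk}\Big)
$$
has coefficients in $\kappa$. Let $u$ be the family of these coefficients.

The pull-back of $\Gamma$ by $f$ has symbols $L(\Gamma\circ f)$, where $L$ is an invertible affine transformation formed from the first and second derivatives of $f$. It is the reduction of a fixed transformation over $\K(X)$. The invariance of $\cN$ says that $u\circ f$ is the family of coefficients of the polynomial attached to $L^{-1}(\cN)$. These are linear combinations of the members of $u$, with coefficients of degree at most $c_2$ in the entries of $L^{-1}$. By Lemma~\ref{lem:deg}(b),
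$$
2\deg u\le\deg(u\circ f)\le\deg u+c_3,
$$
with $c_3$ independent of $\p$. So the coefficients of $\cC$ are quotients of forms of bounded degree.

\emph{Passage to $\C$.} A nonprincipal ultraproduct of the fields $\overline\F_p$, taken over our primes $\p$, is isomorphic to $\C$ as an extension of $\K$. By the degree bound, the polynomials $\cC$ define a polynomial with coefficients in $\C(X)$. It splits into distinct linear factors over the ultraproduct of the fields $\kappa^s$, on which the derivations $\partial/\partial t_i$ act. The equations expressing flatness, absence of torsion and invariance persist. We obtain a nonempty finite set of flat torsion-free connections, algebraic over $\C(X)$, which is stable under Galois conjugation and under pull-back by $f$.

Over a dense open set $U\subseteq X_\C$ these connections are regular, and they are the sheets of a finite \'etale cover $U'\to U$. The cover carries a tautological connection $\nabla$, and $f$ lifts to a rational self-map of $U'$ preserving $\nabla$. An iterate $f'$ of this lift preserves a component of $U'$. Let $X'$ be a projective completion of that component.

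\emph{Uniformisation.} The repelling periodic points of a complex rational map of large topological degree are Zariski dense, since they equidistribute towards a measure which gives no mass to proper subvarieties~\cite{Gu,DNT}. Choose one in $U$. The corresponding iterate of $f$ is a local biholomorphism there and permutes the sheets of $U'$. Replacing $f'$ by an iterate, we obtain a repelling fixed point $a\in X'$ at which $\nabla$ is regular.

Near $a$ there are holomorphic coordinates, centred at $a$, in which $\nabla$ is the standard connection. In these coordinates $f'$ is a linear map $\Lambda$, with all eigenvalues of modulus larger than $1$. Let $\Phi$ be the inverse of the chart. The relations $\Phi=f'^n\circ\Phi\circ\Lambda^{-n}$ extend $\Phi$ meromorphically to $\C^d$, and by analytic continuation $\Phi^*\nabla$ is the standard connection.

Let $u,u'$ be as in Definition~\ref{def:aff}. The local map $\gamma=\Phi^{-1}\circ\Phi$ sending $u$ to $u'$ preserves the standard connection, so it is affine. The identity $\Phi\circ\gamma=\Phi$ holds near $u$, and hence everywhere.
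\end{proof}

\subsection{The number of terms of rational functions of bounded height}
For nonzero Laurent polynomials $P,Q$ over $\K$ in $t_1,\ldots,t_r$ we put
$$
\m(P,Q)=\frac1D\sum_{\sigma}\int\log\max\{|P^\sigma|,|Q^\sigma|\}
+\frac1D\sum_{v\nmid\infty}n_v\log\max\{|P|_v,|Q|_v\}.
$$
Here $\sigma$ runs over the complex embeddings of $\K$, and the integral is the mean over $|t_1|=\cdots=|t_r|=1$. Further, $n_v$ is the local degree and $|P|_v$ is the Gauss norm.

\begin{lemma}\label{lem:zhang}
Let $P,Q\in\K[t_1,\ldots,t_r]$ be nonzero and coprime. If $h(P(\zeta)/Q(\zeta))\le B$ for a Zariski dense set of torsion points $\zeta$, then $\m(P,Q)\le(r+1)B$.
\end{lemma}

\begin{proof}
We use Zhang's inequality~\cite{Zh} in the form given in~\cite{DP}. If the points of height at most $\theta$ are dense in an irreducible hypersurface $F=0$ of $\Gm^n$, then the normalised height of $F$ is at most $n\theta\deg F$. The normalised height is the sum over all places, weighted as above, of the logarithmic Mahler measures and Gauss norms of $F$. It is additive in $F$.

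By Jensen's formula, $QY^e-P$ has normalised height $\m(P,Q)$. Each of its irreducible factors defines a hypersurface dominating $\Gm^r$, in which the points of height at most $B/e$ are dense. So $\m(P,Q)\le(r+1)(e+O(1))B/e$, and we let $e\to\infty$.
\end{proof}

The next proof is inspired by the use of Hankel determinants for power series of bounded characteristic~\cite{Ca}. Determinants indexed by an ordered group also appear in~\cite{Ru}.

\begin{lemma}\label{lem:sparse}
For every $B>0$ there are an integer $s$ and a finite set $E\subseteq\K$ such that, whenever $\m(P,Q)\le B$, the function $P/Q$ is a quotient of two Laurent polynomials with at most $s$ terms and with coefficients in $E$.
\end{lemma}

\begin{proof}
Order $\Z^r$ lexicographically. For each $\sigma$ choose a real trigonometric polynomial $u\ge\log\max\{|P^\sigma|,|Q^\sigma|\}$ whose mean $u_\sigma$ exceeds the mean of the right-hand side by at most $1$. Write $u=u_\sigma+2\operatorname{Re}u_+$, where $u_+$ has only positive exponents, and put $g_\sigma=\exp(-u_\sigma-2u_+)$. The Fourier series of $g_\sigma$ has only nonnegative exponents and has constant term $\exp(-u_\sigma)$. Moreover $|g_\sigma P^\sigma|\le1$ and $|g_\sigma Q^\sigma|\le1$.

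Call the polynomials $t^\omega P$ and $t^\omega Q$ \emph{shifts}. Let $W$ be an $m$-dimensional space spanned by shifts. The least exponents of its nonzero elements form a set $J$ of size $m$. For shifts $F_1,\ldots,F_m\in W$, let $\Delta\in\K$ be the determinant of their coefficients at $J$. Let $\Delta_\sigma$ be the same determinant for the functions $g_\sigma F_i^\sigma$.

Multiplication by $g_\sigma$ preserves least exponents. Computing in an echelon basis of $W$, we get $\Delta_\sigma=\exp(-mu_\sigma)\sigma(\Delta)$. Also $|\Delta_\sigma|\le1$ by the inequalities of Bessel and Hadamard. Thus
\begin{equation}\label{eq:minor}
|\sigma(\Delta)|\le\exp(mu_\sigma),\qquad|\Delta|_v\le\max\{|P|_v,|Q|_v\}^m .
\end{equation}
If the $F_i$ are independent, then $\Delta\ne0$, and the product formula gives, for each $\sigma$,
\begin{equation}\label{eq:lower}
|\Delta_\sigma|\ge\exp(-mD(B+1)).
\end{equation}

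Fix $\sigma$, and fix $\varepsilon>0$ with $16\varepsilon<\exp(-4D(B+1))$. For $\eta>0$ let $S(\eta)$ consist of $0$ and the exponents at which $g_\sigma P^\sigma$ or $g_\sigma Q^\sigma$ has a coefficient of modulus at least $\eta$. Then $\#S(\eta)\le1+2\eta^{-2}$. The iterated sumsets of $S(\eta)$ grow polynomially. So one of them, say $\Omega$, satisfies $\#(\Omega+S(\eta))\le\frac32\#\Omega$ and $\#\Omega\le n(\eta)$, where $n(\eta)$ depends only on $\eta$.

Put $\eta_0=1$ and $\eta_{i+1}=\min\{\eta_i/2,\varepsilon/\sqrt{2n(\eta_i)}\}$. For some $i\le2\varepsilon^{-2}$, the coefficients of our two functions with modulus in $[\eta_{i+1},\eta_i)$ have $\ell^2$-norm at most $\varepsilon$. Take the set $\Omega$ belonging to $\eta_i$. Its size $n$ is bounded in terms of $B$ and $D$.

Suppose that the $2n$ shifts with $\omega\in\Omega$ are independent, and consider the matrix defining $\Delta_\sigma$. Its entries of modulus at least $\eta_i$ lie in at most $3n/2$ rows. The remaining entries of each column have $\ell^2$-norm at most $2\varepsilon$. So the squares of the $\lceil n/2\rceil$ smallest singular values sum to at most $8n\varepsilon^2$, while the squares of all singular values sum to at most $2n$. The inequality of the arithmetic and geometric means gives
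$$
|\Delta_\sigma|\le2^n(4\varepsilon)^{n/2}=(16\varepsilon)^{n/2},
$$
which contradicts~\eqref{eq:lower}.

Hence there is a minimal dependent family of $m+1\le2n$ shifts. It involves both $P$ and $Q$, so the relation expresses $P/Q$ as a quotient with at most $2n$ terms. By Cramer's rule, the coefficients of the relation are, up to sign, determinants $\Delta$ attached to the span of this family. By~\eqref{eq:minor} they define a point of $\PP^m(\K)$ of height at most $m(B+1)$. Northcott's theorem concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:back}}

After division by $\lambda^n$, the quantities in the theorem are nonincreasing in $n$. So we may replace $f$ by $f^l$ and $V$ by $V\cap\cdots\cap f^{-(l-1)}(V)$, and assume~\eqref{eq:large}.

\subsection{Proof of (i)}
Assume that (i) fails. We show that $f$ is of affine type.

Let $e$ be the least value for which (i) fails at $\alpha$. The points of degree less than $e$ have proportion tending to zero. So some preimage $\beta$ of $\alpha$, of degree exactly $e$ over $\Kab$, has a positive limiting proportion of preimages of degree at most $e$. All of these are defined over $\Kab(\beta)\subseteq\K(\beta)^{\mathrm{ab}}$. Replacing $\K$ by $\K(\beta)$ and $\alpha$ by $\beta$, we may assume that $\alpha\in X(\K)$ and that, for some $c>0$,
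$$
\#\left(\cT_n(\alpha)\cap X(\Kab)\right)\ge c\lambda^n\qquad\text{for all }n .
$$

Fix $n_0$ with $2^{1-n_0}\deg Z\le c/2$. Let $B>0$ be at least $c_0$ and at least the height of every point of $\cT_{n_0}(\alpha)$. Let $\p$ be a large prime of degree one, and let $\fP$ be a place of $\ovQ$ above it. The hypothesis of Lemma~\ref{lem:good} involves only finitely many points, so it holds at $\fP$.

Let $\cG$ be the set of good points defined over $\Kab$, taken over all levels $n\ge n_0$. We regard the levels as disjoint. This set has four properties.
\begin{itemize}
\item[(a)] The map $f$ sends its points of level $n>n_0$ into $\cG$.
\item[(b)] Its points have height at most $B$. This follows from~\eqref{eq:height} by induction on the level.
\item[(c)] For $x\in\cG$ the field $\K(x)$ is unramified at $\p$. Indeed, an element of the inertia group of $\fP$ sends $x$ to a good point of the same level with the same reduction, which is $x$ by Lemma~\ref{lem:good}. Since $\K(x)/\K$ is Galois, it is unramified at all places above $\p$.
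\item[(d)] The reduction of $\cG$ is Zariski dense in the special fibre. Indeed, level $n$ gives at least $c\lambda^n/2$ distinct points of $\cT_n(\bar\alpha)$, and Lemma~\ref{lem:deg}(a) applies.
\end{itemize}

Call an ultrafilter $\cU$ on $\cG$ \emph{generic} if, for each proper closed subset of the special fibre, almost all points reduce outside it. Such ultrafilters exist by (d). For a generic $\cU$, almost all points avoid any given proper closed subset of $X$ and exceed any given level. By (a), the image $f_*\cU$ is again a generic ultrafilter on $\cG$.

Let $\cO$ be the valuation ring of $\fP$ in its inertia field, with Frobenius automorphism $\phi$. Let $\cO_\cU$ be the quotient of the ultrapower of $\cO$ by the ideal of elements divisible by every power of $p$. It is a henselian discrete valuation ring with uniformiser $p$ and algebraically closed residue field, and $\phi$ acts on it. By (c), evaluation at the points of $\cG$ gives a local embedding $R_\p\to\cO_\cU$. Let $j:S_\p\to\cO_\cU$ be any extension of it.

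We claim that $\phi$ preserves $j(S_\p)$. Apply Lemma~\ref{lem:aux} to each $y_i$, obtaining polynomials $F_1,\ldots,F_N$ which do not depend on $\cU$ or $j$. By (a), (b) and (c), the element $\phi(j(y_i))$ is a root of $j(F_i)$. So it generates an extension of the fraction field of $j(S_\p)$ of degree at most $2^{d+5}D<p$.

This extension has ramification index $1$, because $p$ is a uniformiser of $\cO_\cU$. Its residue degree is a power of $p$, because $\kappa^s$ is separably closed. It is therefore trivial. Thus $\phi(j(R_\p))\subseteq j(S_\p)$, and the claim follows from Hensel's lemma.

Consequently $g=j^{-1}\phi j$ is a Frobenius lift, and $F_i(g(y_i))=0$ for all $i$. Let $\cL$ be the set of lifts obtained from all pairs $(\cU,j)$. Each of them fixes $\cO_\K$ and is determined by the values $g(y_i)$. Hence
$$
1\le\#\cL\le(2^{d+5}D)^N .
$$

Let $\theta$ be an automorphism of $S_\p$. If $\theta$ is the identity on $R_\p$, then $(\cU,j\theta)$ is another such pair. If $\theta$ restricts to $f^*$, then so is $(f_*\cU,j\theta)$, where we regard $\cO_{f_*\cU}$ as a subring of $\cO_\cU$. In both cases $\theta^{-1}g\theta\in\cL$, so the finite set $\cL$ is invariant.

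The number $B$ does not depend on $\p$, so the argument applies to all large primes of degree one. By Lemma~\ref{lem:conn}, $f$ is of affine type.

\subsection{Proof of (ii)}
Assume that (ii) fails. Then there are $c>0$ and a map $\psi$ from Lemma~\ref{lem:lox} such that the sets
$$
\Sigma_n=\left\{\zeta\text{ torsion}\mid\psi(\zeta)\in X,\ \#\left(\cT_n(\psi(\zeta))\cap X(\K^c)\right)\ge c\lambda^n\right\}
$$
are all nonempty. They decrease with $n$, so their Zariski closures stabilise. Let $T$ be a component of the stable closure. It is a torsion coset in which every $\Sigma_n\cap T$ is dense. We identify $T$ with $\Gm^r$ over $\K^c$, preserving torsion points. By (i) we have $r\ge1$.

We view $\psi|_T$ as a point $\alpha_T\in X(\K^c(t_1,\ldots,t_r))$. Let $L$ be the field obtained by adjoining all roots of $t_1,\ldots,t_r$. The variety
$$
Y_n=\{(t,x)\mid x\in\cT_n(\psi(t))\}
$$
is \'etale over $T$. Consider one of its $\K^c$-irreducible components. By Lemma~\ref{lem:HIT}, either it has no $\K^c$-points above the torsion points of some dense open subset of $T$, or it is birational to an isogeny. In the second case all its points above the generic point of $T$ are defined over $L$. Since $\Sigma_n\cap T$ is dense, the components of the second kind have total degree at least $c\lambda^n$. Hence
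$$
\#\left(\cT_n(\alpha_T)\cap X(L)\right)\ge c\lambda^n\qquad\text{for all }n .
$$

Fix $n_0$ with $2^{1-n_0}\deg Z\le c/2$. Choose a torsion point $\zeta$ in a dense open subset of $T$ on which $\psi$ is defined and over which $Y_1,\ldots,Y_{n_0}$ are finite \'etale. The substitution $t_i=\zeta_i(1+s_i)$ embeds $L$ in $\K^c((s_1))\cdots((s_r))$. This gives a valuation of $L$ centred at $\zeta$, with residue field $\K^c$, which we extend to an algebraic closure.

By the choice of $\zeta$, Lemma~\ref{lem:good} applies to $\alpha_T$. It shows that $\cT_n(\psi(\zeta))$ contains at least $c\lambda^n/2$ points of $X(\K^c)$ for all $n\ge n_0$. This contradicts (i).

\section{Proof of Theorem~\ref{thm:forw}}

Assume that $\cB_k(A,B)$ is Zariski dense for all $k$. For each map $\psi$ of Lemma~\ref{lem:lox}, consider the torsion points $\zeta$ with $\psi(\zeta)\in\cB_k(A,B)$. These sets decrease with $k$, so their closures stabilise. For some $\psi$, a component of the stable closure dominates $X$, and this component is a torsion coset. After enlarging $\K$, we obtain a torus $T=\Gm^r$ and a dominant map $\psi:T\dashrightarrow X$ over $\K$ such that each $\psi_n=f^n\circ\psi$ takes values of height at most $B$ on a dense set of torsion points.

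Apply Lemmas~\ref{lem:zhang} and~\ref{lem:sparse} to the nonzero functions $y_i\circ\psi_n$. We get
$$
\psi_n=\Psi_n\circ\mu_n,
$$
where $\mu_n:T\to\Gm^s$ is a homomorphism, $s$ is fixed, and $\Psi_n$ belongs to a finite set of rational maps. The denominators of $\Psi_n$ do not vanish identically on $\mu_n(T)$.

The rest of the argument follows the scheme of~\cite{JXZ}. For each $\Psi$ in the finite set, the closure of the union of the $\mu_n(T)$ with $\Psi_n=\Psi$ and $n\ge m$ is independent of $m$ for large $m$. Its components are torsion cosets containing the identity, so they are subtori. In this way we obtain finitely many tori $T_a$, dominant maps $\Theta_a:T_a\dashrightarrow X$, and index sets $J_a$ which together contain all large integers. For $n\in J_a$ we have $\mu_n(T)\subseteq T_a$ and $\psi_n=\Theta_a\circ\mu_n$. The union of these $\mu_n(T)$ is dense in $T_a$, even if finitely many indices are omitted.

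Given $a$, we can choose $b=b(a)$ such that the indices $n\in J_a$ with $n-1\in J_b$ still give a dense union. The closure of the union of the corresponding tori $(\mu_{n-1},\mu_n)(T)$ has a component $T'\subseteq T_b\times T_a$ which projects onto $T_a$. This component is a subtorus, and
\begin{equation}\label{eq:semi}
f(\Theta_b(u))=\Theta_a(u')\qquad\text{for generic }(u,u')\in T' .
\end{equation}

Let $G_a$ be the closed subgroup of translations of $T_a$ leaving $\Theta_a$ unchanged. Then $\Theta_a$ descends to a map $\overline\Theta_a$ on the torus $\overline T_a=T_a/G_a$. If $(u,u')\in T'$ and $u\in G_b$, then~\eqref{eq:semi} shows that $u'\in G_a$. So $T'$ defines a surjective homomorphism from a subtorus of $\overline T_b$ to $\overline T_a$. In particular $\dim\overline T_{b}\ge\dim\overline T_a$.

The map $a\mapsto b(a)$ of a finite set has a cycle, say of length $l$. Along the cycle the dimensions are equal. The homomorphisms are therefore isogenies $M_a:\overline T_{b}\to\overline T_a$, and $f\circ\overline\Theta_{b}=\overline\Theta_a\circ M_a$. Composing them gives $f^l\circ\overline\Theta_a=\overline\Theta_a\circ M$ for an isogeny $M$ of $\overline T_a$. Thus $f$ is of monomial type.

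Conversely, let $f^l\circ\pi=\pi\circ M$. Enlarge $\K$ so that $\pi$ is given by polynomials over $\cO_\K$. Then $\pi$ sends the torsion points of a dense open set into some $\cI_A$. We have $f^{lj+i}\circ\pi=(f^i\circ\pi)\circ M^j$, and the finitely many maps $f^i\circ\pi$ with $0\le i<l$ take values of bounded height at torsion points. So for a suitable $B$ and every $k$, the set $\cB_k(A,B)$ contains $\pi(\zeta)$ for all torsion points $\zeta$ outside a proper closed subset.

\section{Comments}

Theorem~\ref{thm:back} falls short of the one-dimensional result of~\cite{FP} in two ways. First, it shows that abelian preimages have density zero, and does not show that they lie in a proper subvariety. The positive proportion is used to find preimages of bounded height which remain Zariski dense modulo $\p$. Second, being of affine type is only a necessary condition. Already for Latt\`es maps one needs complex multiplication~\cite{FOZ}. It would be interesting to determine which maps of affine type do have abelian backward orbits.

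We also do not know whether $\cI_A$ can be replaced by $X(\K^c)$ in Theorem~\ref{thm:forw}. This would follow from a version of Loxton's theorem for the Weil height, stating that every element of $\K^c$ of height at most $B$ is a quotient of two algebraic integers of $\K^c$ whose house is bounded in terms of $B$ and $\K$. Lemma~\ref{lem:sparse} is the analogue of that statement for rational functions. Its proof depends on an ordering of the exponents, which a finite cyclic group does not have.

\begin{thebibliography}{99}

\bibitem{AD} F. Amoroso and R. Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory \textbf{80} (2000), 260--272.

\bibitem{AZ} F. Amoroso and U. Zannier, \emph{A relative Dobrowolski lower bound over abelian extensions}, Ann. Scuola Norm. Sup. Pisa \textbf{29} (2000), 711--727.

\bibitem{AP} J. Andrews and C. Petsche, \emph{Abelian extensions in dynamical Galois theory}, Algebra Number Theory \textbf{14} (2020), 1981--1999.

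\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge Univ. Press, 2006.

\bibitem{Ca} D. G. Cantor, \emph{Power series with integral coefficients}, Bull. Amer. Math. Soc. \textbf{69} (1963), 362--366.

\bibitem{Ch} E. Chen, \emph{Avoiding algebraic integers of bounded house in orbits of rational functions over cyclotomic closures}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4189--4198.

\bibitem{DP} S. David and P. Philippon, \emph{Minorations des hauteurs normalis\'ees des sous-vari\'et\'es des tores}, Ann. Scuola Norm. Sup. Pisa \textbf{28} (1999), 489--543.

\bibitem{DNT} T.-C. Dinh, V.-A. Nguy\^en and T. T. Truong, \emph{Equidistribution for meromorphic maps with dominant topological degree}, Indiana Univ. Math. J. \textbf{64} (2015), 1805--1828.

\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Sur les endomorphismes holomorphes permutables de $\PP^k$}, Math. Ann. \textbf{324} (2002), 33--70.

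\bibitem{Do} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem{DZ} R. Dvornicich and U. Zannier, \emph{Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps)}, Duke Math. J. \textbf{139} (2007), 527--554.

\bibitem{FOZ} A. Ferraguti, A. Ostafe and U. Zannier, \emph{Cyclotomic and abelian points in backward orbits of rational functions}, Adv. Math. \textbf{438} (2024), 109463.

\bibitem{FP} A. Ferraguti and C. Pagano, \emph{$K^{\mathrm{ab}}$ has the Bogomolov property for canonical heights}, arXiv:2609.24938.

\bibitem{Gu} V. Guedj, \emph{Ergodic properties of rational mappings with large topological degree}, Ann. of Math. \textbf{161} (2005), 1589--1607.

\bibitem{JSX} Z. Ji, J. Song and J. Xie, \emph{Exceptional maps and abelian points in backward orbits}, arXiv:2609.24701.

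\bibitem{JXZ} Z. Ji, J. Xie and G.-R. Zhang, \emph{Cyclotomic integral points for affine dynamics}, arXiv:2511.13443.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{MS} Y. Matsuzawa and K. Sano, \emph{On the height boundedness of periodic and preperiodic points of dominant rational self-maps on projective varieties}, arXiv:2603.09010.

\bibitem{MeSr} V. B. Mehta and V. Srinivas, \emph{Varieties in positive characteristic with trivial tangent bundle}, Compositio Math. \textbf{64} (1987), 191--212.

\bibitem{Os} A. Ostafe, \emph{On roots of unity in orbits of rational functions}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1927--1936.

\bibitem{Ri} J. F. Ritt, \emph{Periodic functions with a multiplication theorem}, Trans. Amer. Math. Soc. \textbf{23} (1922), 16--25.

\bibitem{Ru} D. Rubin, \emph{Signed trace residues and cyclotomic sparsity below the smallest Pisot number}, arXiv:2612.41610.

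\bibitem{Zh} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995), 281--300.

\end{thebibliography}

\end{document}
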